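\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\qedsymbol}{$\bigstar$}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\DD}{\mathscr D}
\newcommand{\age}{\mathrm{age}}
\newcommand{\res}{\upharpoonright}
\newcommand{\arr}{\longrightarrow}
\newcommand{\arri}{\longrightarrow_{\mathrm{int}}}

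\begin{document}

\title[A direct proof of Ramsey transfer to ultraproducts]
{A Direct Proof of the Transfer of Ramsey Degrees to Ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barto\v{s}ov\'a, D\v{z}amonja, Patel and Scow proved that small Ramsey degrees
of finite structures bound the number of colors needed on a copy of a structure
of size $\aleph_1$ in an internally colored ultraproduct. We prove their theorem
by one short recursion that builds the copy in the finite factors. The proof
uses no expansion of the signature, no types, no saturation and no transfer of
quantified formulas. Changing one step gives their theorem for good ultrafilters
over larger cardinals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the passage of Ramsey properties from finite structures to
infinite structures built from them. For sets with no structure, Ramsey's
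theorem \cite{Ramsey} provides monochromatic subsets in both the finite and the
infinite setting. Once structure has to be preserved, one color is often too
much to ask for, and one looks instead for a bound on the number of colors. This
leads to the small Ramsey degrees of Fouch\'e \cite{Fouche} and to the big
Ramsey degrees of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}.

\begin{notation}
A \emph{$k$-coloring of the copies of $\cA$ in $\fM$} is a map into $k\in\omega$
from the set of substructures of $\fM$ isomorphic to $\cA$. We write
$\fM\arr(\fN)^{\cA}_{k,\ell}$ if for each such coloring there is a copy of $\fN$
in $\fM$ whose copies of $\cA$ receive at most $\ell$ colors.
\end{notation}

\begin{definition}
Let $\cK$ be a class of finite structures and let $\cA\in\cK$. The \textbf{small
Ramsey degree} $t(\cA,\cK)$ is the least $\ell\in\omega$, if there is one, such
that for all $k\in\omega$ and $\cB\in\cK$ some $\cC\in\cK$ satisfies
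$\cC\arr(\cB)^{\cA}_{k,\ell}$. The \textbf{big Ramsey degree} of $\cA$ in $\fM$
is the least $\ell\in\omega$, if there is one, such that
$\fM\arr(\fM)^{\cA}_{k,\ell}$ for all $k\in\omega$.
\end{definition}

The two degrees can be far apart. Finite linear orders have small degree $1$,
whereas their big degrees in $\mathbb Q$ are the tangent numbers, by Devlin
\cite{Devlin}. Barto\v{s}ov\'a, D\v{z}amonja, Patel and Scow \cite{BDPS} showed
that in an ultraproduct $\fM^*$ of finite structures the small degree does give
an upper bound, provided that the coloring is \emph{internal}, that is, induced
by colorings of the factors. Their \textbf{main theorem}, which is Theorem
\ref{main} below, finds in $\fM^*$ a copy with at most $t(\cA,\age(\fN))$ colors
of any structure $\fN$ of size at most $\aleph_1$ and of suitable age.

The only earlier proof we know is the one in \cite{BDPS}. It codes the coloring
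by a new function symbol and new constants, and uses \L o\'s's theorem to
transfer sentences asserting that finite copies with few colors exist. A
pigeonhole argument along a cofinal chain in the age then selects one set of
colors. The desired copy is described by a type in $\aleph_1$ variables, which is
shown to be finitely satisfiable. Finally, the type is realized using the
$\aleph_1$-saturation of ultraproducts together with a lemma of Shelah
\cite[Ch.~I, Lemma 1.12]{Shelah}, which is proved in an appendix.

We replace all of these steps by the recursion in Proposition \ref{maps}. It
constructs maps $f_i$ from $\fN$ to the factors and maintains one condition: on
each finite subset of $\fN$, in almost every factor, the values chosen so far can
be completed to an embedding that uses few colors. The condition does not say
\emph{which} colors are used, so there is no set of colors to select. It is
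checked in the factors, so the coloring need not be coded in the ultraproduct.
It is also the only condition to be preserved, so no general theory of types is
needed. The proof quotes no result from \cite{BDPS} or from model theory.

The two devices in the recursion are classical. Keeping a partial map
extendable is the idea behind the universality of saturated models
\cite[\S5.1]{CK} and behind the appendix of \cite{BDPS}. Meeting as many of the
first $i$ requirements as possible in coordinate $i$ is the usual diagonal
argument for countable saturation \cite[Theorem 6.1.1]{CK}. Kennedy and Shelah
\cite{KS03,KS02} also embed structures of size $\aleph_1$ into reduced powers
coordinate by coordinate. They use coherent families of finite sets of ordinals,
which we do not need. Our contribution is to apply the two devices directly to
colored embeddings, so that the rest of the argument can be dropped.

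Sections \ref{prelim} and \ref{internal} fix the definitions. Section
\ref{omega} contains the proof of the main theorem and its consequence under the
Continuum Hypothesis (CH). Section \ref{kappa} treats larger index sets, and
Section \ref{open} records a question.

\section{Preliminaries}\label{prelim}

Throughout, $\cL$ is a finite relational signature and all structures are
nonempty $\cL$-structures. An \emph{embedding} is an injection that preserves
each relation and its negation. The class of finite structures that embed into
$\fN$ is $\age(\fN)$. We identify a nonempty subset of a structure with the
substructure induced on it, and write $g''X$ for the image of $X$ under $g$.

Let $\DD$ be an ultrafilter over a set $I$. A statement holds for \emph{almost
all $i$} if the set of $i\in I$ satisfying it is in $\DD$. Let $(\cM_i)_{i\in I}$
be finite structures, with underlying sets $M_i$. The ultraproduct
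$\fM^*=\prod_{i\in I}\cM_i/\DD$ consists of the sequences $a=(a[i])_{i\in I}$ with
$a[i]\in M_i$, taken up to equality for almost all $i$. A relation holds of a
tuple in $\fM^*$ when it holds of the $i$-th coordinates for almost all $i$. For
finite $B\subseteq\fM^*$ we choose representatives and put
$B[i]=\{b[i]:b\in B\}$. A different choice gives the same $B[i]$ for almost all
$i$.

\begin{observation}\label{coordinates}
\leavevmode
\begin{enumerate}
\item If $B$ is a finite substructure of $\fM^*$, then $b\mapsto b[i]$ embeds $B$
into $\cM_i$ for almost all $i$.
\item Let $f_i\colon\fN\to\cM_i$, for $i\in I$, be maps such that for each finite
substructure $B$ of $\fN$, the restriction $f_i\res B$ is an embedding for almost
all $i$. Then $f(x)=(f_i(x))_{i\in I}$ defines an embedding
$f\colon\fN\to\fM^*$.
\end{enumerate}
\end{observation}

\begin{proof}
An instance of a relation, or of equality, has the same truth value in $\fM^*$ as
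in almost all coordinates. For (1), note that there are only finitely many
instances on $B$. For (2), note that each instance in $\fN$ involves only
finitely many points.
\end{proof}

\section{Internal colorings and their partition relations}\label{internal}

The following notions are from \cite[\S3]{BDPS}.

\begin{definition}\label{defint}
A $k$-coloring $c^*$ of the copies of $\cA$ in $\fM^*$ is \textbf{internal} if
there are $Z\in\DD$ and $k$-colorings $c_i$ of the copies of $\cA$ in $\cM_i$,
for $i\in Z$, such that every copy $A'$ of $\cA$ in $\fM^*$ satisfies
\[
   c^*(A')=c_i(A'[i])\quad\text{for almost all } i.
\]
\end{definition}

By Observation \ref{coordinates}(1), the right side is defined for almost all
$i$. Since $k$ is finite and $\DD$ is an ultrafilter, every family
$(c_i)_{i\in Z}$ induces an internal coloring in this way.

\begin{notation}
We write $\fM^*\arri(\fN)^{\cA}_{k,\ell}$ for the partition relation restricted
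to internal colorings. The \textbf{internal big Ramsey degree}
$T_{\mathrm{int}}(\cA,\fM^*)$ is the least $\ell\in\omega$, if there is one, such
that $\fM^*\arri(\fM^*)^{\cA}_{k,\ell}$ for all $k\in\omega$.
\end{notation}

\section{Big Ramsey degrees for internal colorings: ultrafilters over $\omega$}
\label{omega}

In this section $\DD$ is a nonprincipal ultrafilter over $\omega$. Thus for each
$m\in\omega$, almost all $i$ satisfy $i\ge m$.

\begin{definition}[\cite{BDPS}]
A sequence $(\cM_i)_{i\in\omega}$ of finite structures is \textbf{$\DD$-trending}
if the sizes $|M_i|$ are nondecreasing and tend to infinity, and each $\cM_j$
embeds into $\cM_i$ for almost all $i$.
\end{definition}

If the sequence is $\DD$-trending and $\age(\fN)\subseteq\bigcup_j\age(\cM_j)$,
then composing embeddings shows that
\begin{equation}\label{H}\tag{H}
   \text{each member of $\age(\fN)$ embeds into $\cM_i$ for almost all $i$.}
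\end{equation}
The proof of the main theorem uses these two hypotheses only through \eqref{H}.

Until the end of Proposition \ref{maps}, fix a structure $\fN$ that satisfies
\eqref{H} and whose underlying set is an ordinal $\nu\le\omega_1$. Fix
$\cA\in\age(\fN)$ with finite small Ramsey degree $t=t(\cA,\age(\fN))$, a set
$Z\in\DD$, and $k$-colorings $c_i$ of the copies of $\cA$ in $\cM_i$, for
$i\in Z$. The letter $B$ ranges over the finite substructures of $\fN$.

\begin{definition}
An embedding $g\colon B\to\cM_i$ is \textbf{$t$-chromatic} if $i\in Z$ and $c_i$
takes at most $t$ values on the copies of $\cA$ in $g''B$.
\end{definition}

\begin{observation}\label{start}
Each $B$ has a $t$-chromatic embedding into $\cM_i$ for almost all $i$.
\end{observation}

\begin{proof}
Take $\cC\in\age(\fN)$ with $\cC\arr(B)^{\cA}_{k,t}$. By \eqref{H}, for almost
all $i$ we have $i\in Z$ and there is a copy of $\cC$ in $\cM_i$. Apply the
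partition relation to $c_i$ on that copy.
\end{proof}

The next proposition says that these embeddings can be chosen coherently.

\begin{proposition}\label{maps}
There are maps $f_i\colon\nu\to M_i$, for $i\in\omega$, such that for each $B$,
the restriction $f_i\res B$ is a $t$-chromatic embedding for almost all $i$.
\end{proposition}

\begin{proof}
We choose the values $f_i(\alpha)$, for all $i$ at once, by recursion on
$\alpha<\nu$, so that the following holds for every $\alpha\le\nu$.
\begin{itemize}
\item[$(*)_\alpha$] For each $B$, for almost all $i$, the map
$f_i\res(B\cap\alpha)$ extends to a $t$-chromatic embedding of $B$ into $\cM_i$.
\end{itemize}
Observation \ref{start} is $(*)_0$, and $(*)_\nu$ is the desired conclusion. At a
limit $\alpha$ the condition is inherited, because $B\cap\alpha=B\cap\beta$ for
some $\beta<\alpha$. So assume $(*)_\alpha$, where $\alpha<\nu$.

Call two finite substructures of $\fN$ \emph{alike} if they have the same
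intersection with $\alpha+1$ and some isomorphism between them fixes that
intersection pointwise. There are countably many classes, since $\alpha+1$ has
countably many finite subsets and, $\cL$ being finite, each intersection and
size allow only finitely many classes. Let $E_0,E_1,\dots$ represent all the
classes, with repetitions allowed, and put
\[
   B_n=\{\alpha\}\cup E_0\cup\dots\cup E_n .
\]
For each $i$, take the largest $n\le i$ such that $f_i\res(B_n\cap\alpha)$
extends to a $t$-chromatic embedding of $B_n$ into $\cM_i$. Choose such an
embedding $g_i$ and set
\[
   f_i(\alpha)=g_i(\alpha).
\]
Then $g_i$ agrees with $f_i$ at all points $\le\alpha$ of its domain. If there is
no such $n$, leave $g_i$ undefined and choose $f_i(\alpha)\in M_i$ arbitrarily.

To check $(*)_{\alpha+1}$, fix $B$, and take $m$ and an isomorphism
$\sigma\colon B\to E_m$ that fixes $B\cap(\alpha+1)$ pointwise. By $(*)_\alpha$
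applied to $B_m$, and because almost all $i$ are at least $m$, for almost all $i$
the map $g_i$ is defined and its domain contains $E_m$. For these $i$, the
embedding $g_i\circ\sigma\colon B\to\cM_i$ extends $f_i\res(B\cap(\alpha+1))$. It
is $t$-chromatic because its image lies in that of $g_i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{BDPS}}]\label{main}
Suppose that $\cL$ is a finite relational signature, $\DD$ is a nonprincipal
ultrafilter over $\omega$, and $\fM^*=\prod_{i\in\omega}\cM_i/\DD$ for a
$\DD$-trending sequence of finite $\cL$-structures. Suppose that $\fN$ is an
$\cL$-structure of size at most $\aleph_1$ with
$\age(\fN)\subseteq\bigcup_i\age(\cM_i)$, and that $\cA\in\age(\fN)$ has finite
small Ramsey degree $t=t(\cA,\age(\fN))$. Then
\[
   \fM^*\arri(\fN)^{\cA}_{k,t}\qquad\text{for every }k\in\omega.
\]
\end{theorem}

\begin{proof}
Condition \eqref{H} holds, and we may assume that the underlying set of $\fN$ is
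an ordinal $\nu\le\omega_1$. Let $c^*$ be an internal $k$-coloring, induced by
$(c_i)_{i\in Z}$, and let the maps $f_i$ be given by Proposition \ref{maps}. By
Observation \ref{coordinates}(2), they define an embedding
$f\colon\fN\to\fM^*$.

Let $A_0,\dots,A_t$ be any $t+1$ copies of $\cA$ in $\fN$, and let $B$ be their
union. By Proposition \ref{maps} and Definition \ref{defint}, there is a single
$i$ such that $f_i\res B$ is a $t$-chromatic embedding and
\[
   c^*(f''A_j)=c_i(f_i''A_j)\qquad\text{for all } j\le t .
\]
Hence two of these $t+1$ colors coincide. So $c^*$ takes at most $t$ values on
the copies of $\cA$ in the image of $f$.
\end{proof}

The inequality $\le$ in the next statement is \cite[Corollary 4.6]{BDPS}. We add
the easy reverse inequality.

\begin{corollary}[CH]\label{CH}
Let $\fM^*$ be as in Theorem \ref{main} and let $\cK=\age(\fM^*)$. If
$\cA\in\cK$ has finite small Ramsey degree in $\cK$, then
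$T_{\mathrm{int}}(\cA,\fM^*)=t(\cA,\cK)$.
\end{corollary}

\begin{proof}
Since the sequence is $\DD$-trending, Observation \ref{coordinates} gives
$\cK=\bigcup_i\age(\cM_i)$. Also, $\fM^*$ has size at most
$2^{\aleph_0}=\aleph_1$. So Theorem \ref{main} with $\fN=\fM^*$ gives $\le$.

Let $\ell<t(\cA,\cK)$. There are $k\in\omega$ and $\cB\in\cK$ such that
$\cC\arr(\cB)^{\cA}_{k,\ell}$ fails for every $\cC\in\cK$. Let $c_i$ witness the
failure for $\cC=\cM_i$, and let $c^*$ be the induced internal coloring. If $B$
is a copy of $\cB$ in $\fM^*$, then for almost all $i$ the map $b\mapsto b[i]$ is
an embedding of $B$ that preserves the colors of its finitely many copies of
$\cA$. So $c^*$ takes more than $\ell$ values on those copies. Every copy of
$\fM^*$ contains such a $B$, and hence $T_{\mathrm{int}}(\cA,\fM^*)>\ell$.
\end{proof}

\section{Big Ramsey degrees for internal colorings: larger index sets}
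\label{kappa}

This section is not needed for Theorem \ref{main}. It shows that the
generalization in \cite[\S5]{BDPS} requires only a different choice of the
embeddings $g_i$. That choice is Keisler's standard use of goodness, as in
\cite[Theorem 6.1.8]{CK}.

\begin{definition}
An ultrafilter $\DD$ over an infinite cardinal $\kappa$ is \textbf{countably
incomplete} if it contains sets $X_0\supseteq X_1\supseteq\cdots$ with empty
intersection. It is \textbf{$\kappa^+$-good} if for every inclusion-reversing map
$W\colon[\kappa]^{<\omega}\to\DD$ there is $V\colon[\kappa]^{<\omega}\to\DD$ with
$V(s)\subseteq W(s)$ and $V(s\cup s')=V(s)\cap V(s')$ for all $s,s'$.
\end{definition}

\begin{theorem}\label{general}
Let $\DD$ be a countably incomplete $\kappa^+$-good ultrafilter over $\kappa$,
and let $\fM^*=\prod_{i\in\kappa}\cM_i/\DD$ with each $\cM_i$ finite. If $\fN$
has size at most $\kappa^+$ and satisfies \eqref{H}, and $\cA\in\age(\fN)$ has
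finite small Ramsey degree $t$ in $\age(\fN)$, then
$\fM^*\arri(\fN)^{\cA}_{k,t}$ for every $k\in\omega$.
\end{theorem}

\begin{proof}
Follow Section \ref{omega} with $\nu\le\kappa^+$. At stage $\alpha$ there are now
at most $\kappa$ classes of alike substructures, represented by
$(E_\xi)_{\xi\in\kappa}$. For finite $s\subseteq\kappa$, put
$B_s=\{\alpha\}\cup\bigcup_{\xi\in s}E_\xi$, and let $W(s)$ be the set of
$i\in X_{|s|}$ such that $f_i\res(B_s\cap\alpha)$ extends to a $t$-chromatic
embedding of $B_s$ into $\cM_i$. Then $W(s)\in\DD$ by $(*)_\alpha$, and $W$
reverses inclusion. Take $V$ as in the definition of goodness, and put
$s(i)=\{\xi:i\in V(\{\xi\})\}$.

For each nonempty finite $s\subseteq s(i)$ we have
$i\in V(s)\subseteq W(s)\subseteq X_{|s|}$. As $i$ lies in only finitely many
$X_n$, the set $s(i)$ is finite. If it is nonempty, then $i\in W(s(i))$; let
$g_i$ be an embedding of $B_{s(i)}$ that witnesses this, and set
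$f_i(\alpha)=g_i(\alpha)$. Otherwise choose $f_i(\alpha)$ arbitrarily.

For each $\xi$, the domain of $g_i$ contains $E_\xi$ whenever
$i\in V(\{\xi\})$, and so for almost all $i$. The verification of
$(*)_{\alpha+1}$ by composing with $\sigma$, and the deduction of the partition
relation, are now the same as before.
\end{proof}

Theorem \ref{general} contains \cite[Theorem 5.4]{BDPS}. There one is given a
chain $\cA_0\hookrightarrow\cA_1\hookrightarrow\cdots$ and sets $Y_n\in\DD$ with
empty intersection, and $\cM_i$ is $\cA_n$ for the least $n$ with $i\notin Y_n$.
Thus $\cA_n$ embeds into $\cM_i$ for all $i\in Y_0\cap\dots\cap Y_n$, and the
hypothesis $\age(\fN)\subseteq\bigcup_i\age(\cM_i)$ made there implies \eqref{H}.

\begin{corollary}[$2^\kappa=\kappa^+$]
Let $\fM^*$ be as in Theorem \ref{general}. If $\cA$ has finite small Ramsey
degree in $\age(\fM^*)$, then
$T_{\mathrm{int}}(\cA,\fM^*)\le t(\cA,\age(\fM^*))$.
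\end{corollary}

\begin{proof}
The structure $\fN=\fM^*$ has size at most $2^\kappa$, and it satisfies \eqref{H}
by Observation \ref{coordinates}(1).
\end{proof}

\section{An open problem}\label{open}

The bound $\aleph_1$ enters the proof of Theorem \ref{main} at one point: it
makes the list $E_0,E_1,\dots$ countable at every stage. When CH fails, the
recursion therefore does not reach $\fN=\fM^*$. It leaves open the following
instance of the request in \cite[\S7]{BDPS} for transfer principles without CH.

\begin{question}
Is the conclusion of Corollary \ref{CH} provable in ZFC, at least for
ultraproducts of finite linear orders?
\end{question}

\begin{thebibliography}{9}

\bibitem{BDPS}
D.~Barto\v{s}ov\'a, M.~D\v{z}amonja, R.~Patel and L.~Scow,
\emph{Big Ramsey degrees in ultraproducts of finite structures},
Ann. Pure Appl. Logic \textbf{175} (2024); arXiv:2211.12936.
Numbering follows the arXiv version.

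\bibitem{CK}
C.~C.~Chang and H.~J.~Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{Devlin}
D.~Devlin, \emph{Some partition theorems and ultrafilters on $\omega$},
Ph.D. thesis, Dartmouth College, 1979.

\bibitem{Fouche}
W.~L.~Fouch\'e, \emph{Symmetry and the Ramsey degree of posets},
Discrete Math. \textbf{167/168} (1997), 309--315.

\bibitem{KPT}
A.~S.~Kechris, V.~G.~Pestov and S.~Todor\v{c}evi\'c,
\emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of
automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{KS02}
J.~Kennedy and S.~Shelah, \emph{On regular reduced products},
J. Symbolic Logic \textbf{67} (2002), 1169--1177.

\bibitem{KS03}
J.~Kennedy and S.~Shelah, \emph{On embedding models of arithmetic of cardinality
$\aleph_1$ into reduced powers}, Fund. Math. \textbf{176} (2003), 17--24.

\bibitem{Ramsey}
F.~P.~Ramsey, \emph{On a problem of formal logic},
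Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Shelah}
S.~Shelah, \emph{Classification Theory and the Number of Nonisomorphic Models},
2nd ed., North-Holland, 1990.

\end{thebibliography}

\end{document}
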